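# Koszul duality for the full free-monodromic Hecke category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar, Makisumi, Riche and Williamson proved that free-monodromic convolution is a bifunctor on tilting objects, for Cartan realizations of crystallographic Coxeter groups. We extend their convolution to a monoidal structure on the whole triangulated free-monodromic category. We then identify this monoidal category with the homotopy category of the Hecke category of the dual realization. Both results hold for every Coxeter system and over every integral domain.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Bbbk$ be an integral domain. Let $\mathfrak h=(V,\{\alpha_s^\vee\},\{\alpha_s\})$ be a realization over $\Bbbk$, and let $\mathfrak h^*=(V^*,\{\alpha_s\},\{\alpha_s^\vee\})$ be its dual.

On $\mathfrak h$ and $\mathfrak h^*$ we impose only the standing assumptions of [AMRW1, §2.3], under which the Elias–Williamson category $\mathscr D_{\rm BS}$ is defined there. These are balancedness, Demazure surjectivity, existence and rotatability of Jones–Wenzl projectors, and existence of the $H_3$ relation. The first three are self-dual. By the recent preprint [Ne], the last is automatic.

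The paper [AMRW1] defines the free-monodromic category $\mathsf{FM}=\mathsf{FM}(\mathfrak h,W)$, its left-monodromic version $\mathsf{LM}$, and an operation $\hat\star$ on a class of "convolutive" objects. This class contains the additive category $\mathrm{Tilt}$ of Bott–Samelson tilting objects.

### Previous results

* The main theorem of [AMRW1] (Theorem 11.4.2) says that $\hat\star$ makes $\mathrm{Tilt}$ monoidal when $\mathfrak h$ is a Cartan realization of a crystallographic group and $\Bbbk$ is Noetherian of finite global dimension. In that setting, [AMRW2] proves an additive monoidal equivalence $\mathscr D^\oplus_{\rm BS}(\mathfrak h^*,W)\simeq\mathrm{Tilt}$.
* Riche and Vay [RV] prove this additive equivalence for general $W$ over a **field**, **assuming** the interchange law for $\hat\star$. They verify that law under extra hypotheses, which cover the geometric and Soergel realizations.
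* As reported in [RV], Hogancamp and Makisumi have announced the interchange law in general. The lecture [Ma] announces a description of the Koszul dual of the Hecke category by bimodules over a Koszul complex. I know of no written account of this work.
* For Kac–Moody groups there are monoidal Koszul dualities between geometrically defined derived categories [BY, EE]. These do not treat $\mathsf{FM}$ or non-crystallographic groups.

The introduction of [AMRW1] leaves two problems open: to make all of $\mathsf{FM}$ monoidal, and to upgrade monoidal Koszul duality to a triangulated equivalence. We solve both.

### Results

**Theorem A.** *The triangulated category $\mathsf{FM}$ has a monoidal structure, and $\mathsf{LM}$ is a left module category over it. Both products are triangulated in each variable. On convolutive objects, the products, associators and unitors are those of [AMRW1]. In particular, $\hat\star$ satisfies the interchange law for all morphisms between convolutive objects.*

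**Theorem B.** *There is an equivalence of monoidal triangulated categories*
$$K^{\rm b}\mathscr D^\oplus_{\rm BS}(\mathfrak h^*,W)\ \xrightarrow{\ \sim\ }\ \mathsf{FM}(\mathfrak h,W).$$
*For every word $\mathbf a$ in $S$, it sends $B_{\mathbf a}(n)$, $\Delta_{\mathbf a}$, $\nabla_{\mathbf a}$ to $\widetilde{\mathcal T}_{\mathbf a}\langle n\rangle$, $\widetilde\Delta_{\mathbf a}$, $\widetilde\nabla_{\mathbf a}$ respectively.*

**Corollary C.**

1. *Every object of $\mathsf{FM}$ has left and right duals.*
2. *Let $\underline{\mathscr D}^\oplus_{\rm BS}(\mathfrak h^*,W)$ be obtained by killing the right action of polynomials of positive degree. Then $K^{\rm b}\underline{\mathscr D}^\oplus_{\rm BS}(\mathfrak h^*,W)\simeq\mathsf{RE}(\mathfrak h,W)$.*
3. *If $\Bbbk$ is a field or complete local, then $\mathsf{FM}\to\mathsf{FM}_{\rm Kar}$ is an equivalence, as expected in [AMRW1, §6.7].*

The main new result is Theorem B. It describes the whole category $\mathsf{FM}$. Even its restriction to $\mathrm{Tilt}$ goes beyond [AMRW2] and [RV], since it is unconditional and needs neither a Cartan realization nor a field. I claim no priority for the statement of the interchange law.

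The proof of Theorem A uses a twisted tensor product of curved modules, in the spirit of [Ma] and [GH]. Defining the duality on generators follows [AMRW2, RV]. Those papers check the relations using a Soergel functor $\mathbb V$. We instead construct the $2m$-valent vertex directly over $\Bbbk$, and obtain all relations at once by a localization modelled on [EW1, EW3]. We do not use the main theorems of [AMRW1], [AMRW2] or [RV].

## 2. Notation and quoted results

### 2.1. The categories of [AMRW1]

Let $\mathcal C$ be the category of finite sequences in $\mathscr D^\oplus_{\rm BS}(\mathfrak h,W)$, with the bigraded morphism spaces of [AMRW1, §4.1]. A morphism of bidegree $(i,j)$ raises the position in the sequence by $i-j$. The integer $i$ is the cohomological degree. It governs all signs, and brackets denote supercommutators. The product $\star$ on $\mathcal C$ obeys the signed interchange law.

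Fix dual bases $x_1,\dots,x_r$ of $V^*$ and $y_1,\dots,y_r$ of $V$. Put $\lambda_i=x_i\star1$ and $\rho_i=1\star x_i$. These are central endomorphisms of bidegree $(2,2)$. Let $\Lambda$ be the exterior algebra on generators $\theta_i$ of bidegree $(1,2)$. Let $R^\vee=\Bbbk[y_1,\dots,y_r]$, with $y_i$ of bidegree $(0,-2)$, and put $\mathfrak m=(y_1,\dots,y_r)$. Set $\kappa=\sum\lambda_i\,\partial/\partial\theta_i$.

An object of $\mathsf{FM}$ is an object $F\in\mathcal C$ with an element $\delta_F\in(\Lambda\otimes\operatorname{End}_{\mathcal C}(F)\otimes R^\vee)^1_0$ satisfying
$$\delta_F^2+\kappa(\delta_F)=\sum\rho_iy_i.\tag{1}$$
The morphism complex is $\Lambda\otimes\operatorname{Hom}_{\mathcal C}(F,G)\otimes R^\vee$, with differential $\kappa+[\delta,-]$. Its cohomology is written $\mathbb H(F,G)$, and $\operatorname{Hom}(F,G[i]\langle n\rangle)=\mathbb H(F,G)^i_{-n}$. Shifts and cones are as in [AMRW1, §4.5].

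Setting all $y_i=0$ defines $\mathsf{LM}$ and a triangulated functor $\mathsf{FM}\to\mathsf{LM}$, written $F\mapsto\bar F$. By [AMRW1, §4.6], $\mathsf{LM}$ is equivalent to $\mathsf{RE}$, the bounded homotopy category of $\mathscr D_{\rm BS}^\oplus(\mathfrak h,W)$ modulo the $\lambda_i$. The category $\mathsf{BE}=K^{\rm b}\mathscr D^\oplus_{\rm BS}(\mathfrak h,W)$ acts on it on the right. We also write $\bar X$ for the image in $\mathsf{LM}$ of $X\in\mathsf{BE}$.

An object is *convolutive* if $\delta$ has degree at most one in the $\theta$'s and at most one in the $y$'s. Expanding in these two sets of variables, write
$$\delta=\delta^\rhd+\sum\theta_i\mu_i=\delta^\lhd+\sum\nu_iy_i .$$
The operation of [AMRW1, Ch. 6] is as follows. The morphism $f\mathbin{\hat\star}1_G$ is obtained from $f\star1$ by substituting $1\star\mu_i^G$ for $y_i$. The morphism $1_F\mathbin{\hat\star}g$ is obtained from $1\star g$ by substituting $\nu_i^F\star1$ for $\theta_i$. Finally,
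$$f\mathbin{\hat\star}g=(f\mathbin{\hat\star}1)(1\mathbin{\hat\star}g),\qquad F\mathbin{\hat\star}G=(F\star G,\ \delta_F\mathbin{\hat\star}1+1\star\delta_G^\rhd).\tag{2}$$
These formulas give natural identifications
$$\overline{F\mathbin{\hat\star}G}=F\mathbin{\hat\star}\bar G,\qquad F\mathbin{\hat\star}\bar X=\bar F\star X\quad(X\in\mathsf{BE}).\tag{3}$$

Write $\mathbf 1=(B_\varnothing,\sum\theta_iy_i)$ and $T_s=\widetilde{\mathcal T}_s$. For a word $\mathbf a$, let $\pi(\mathbf a)\in W$ be its product and let $T_{\mathbf a}$ be the corresponding product of the $T_s$. The objects $\Delta_{\mathbf a},\nabla_{\mathbf a}\in\mathsf{BE}$ and $\widetilde\Delta_{\mathbf a},\widetilde\nabla_{\mathbf a}\in\mathsf{FM}$ are defined in the same way. The category $\mathrm{Tilt}$ consists of the finite sums of objects $T_{\mathbf a}\langle n\rangle$.

We use two groups of known facts.

**(F1)** [AMRW1, §§5.3, 7.1, 7.4]. We have $\mathbb H(\mathbf 1,\mathbf 1)=R^\vee$. There are distinguished triangles
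$$\widetilde\Delta_s\to T_s\xrightarrow{\epsilon_s}\mathbf 1\langle1\rangle\to,\qquad \mathbf 1\langle-1\rangle\xrightarrow{\eta_s}T_s\to\widetilde\nabla_s\to,$$
where $\widetilde\Delta_s,\widetilde\nabla_s$ lift $\bar\Delta_s,\bar\nabla_s$. The first triangle is termwise split in the model $\widetilde{\mathcal T}_s$ given there, and the second in the isomorphic model $\widetilde{\mathcal T}'_s$. The morphism $\bar\eta_s$ factors through $\bar\Delta_s$. Moreover,
$$\epsilon_s\eta_s=\alpha_s^\vee,\qquad y\mathbin{\hat\star}1_{T_s}=1_{T_s}\mathbin{\hat\star}s(y)+\alpha_s(y)\,\eta_s\epsilon_s\quad(y\in V).\tag{4}$$

**(F2)** [ARV, §6]. For reduced $\mathbf a$, the objects $\Delta_{\mathbf a},\nabla_{\mathbf a}$ depend only on $w=\pi(\mathbf a)$ up to isomorphism. Call them $\Delta_w,\nabla_w$. The total morphism space from $\Delta_w$ to $\nabla_{w'}$ in $\mathsf{BE}$ is zero for $w\ne w'$. For $w=w'$ it is free over $\operatorname{Sym}(V^*)$ on one generator of bidegree $(0,0)$.

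These spaces are computed by bounded complexes of free $\operatorname{Sym}(V^*)$-modules. It follows that
$$\mathbb H(\bar\Delta_w,\bar\nabla_{w'})=\begin{cases}\Bbbk\text{ in bidegree }(0,0)&w=w',\\0&w\neq w'.\end{cases}\tag{5}$$

### 2.2. Soergel calculus

The following applies to any realization. Besides polynomials, $\mathscr D_{\rm BS}$ is generated by dots $\eta_s,\epsilon_s$, trivalent vertices $\mathrm{mer}:B_sB_s\to B_s$ and $\mathrm{spl}:B_s\to B_sB_s$, and vertices $v_{st}:B_{\mathbf s}\to B_{\mathbf t}$. Here $\mathbf s=(s,t,\dots)$ and $\mathbf t=(t,s,\dots)$ have length $m=m_{st}<\infty$.

The one-colour relations say that $B_s$ is a Frobenius algebra satisfying the needle, barbell and nil-Hecke relations. The usual decomposition of $B_sB_s$, with its polynomials forced to the left, reads
$$1_{B_sB_s}=(\eta_s\otimes1)\circ\mathrm{mer}+\mathrm{spl}\circ\big(\epsilon_s\otimes1-(\epsilon_s\eta_s)\otimes\mathrm{mer}\big).\tag{6}$$

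Write $\eta_i:B_{\mathbf a\setminus i}\to B_{\mathbf a}$ for the dot creating the $i$-th strand, and $\eta_{\mathbf a}:B_\varnothing\to B_{\mathbf a}$ for the product of all the dots. Suppose $\mathbf a$ is alternating and $i$ is an interior position. A *pitchfork* is the morphism $\eta_i\circ(1\otimes\mathrm{spl}\otimes1)$, where $\mathrm{spl}$ creates strands $i-1$ and $i+1$, or its upside-down reflection.

**(D1)** [EW1, §6]. The double leaves form a basis of $\operatorname{Hom}^\bullet(B_{\mathbf a},B_{\mathbf b})$ over the polynomial ring, compatibly with extension of scalars. The graded rank is $\sum_wh_{\mathbf a,w}h_{\mathbf b,w}$. Here $\sum_w h_{\mathbf a,w}H_w=\prod_i(H_{a_i}+q)$ in the Hecke algebra, and $(H_s+q)H_w=H_{sw}+q^{\pm1}H_w$, with sign $+$ exactly when $sw>w$.

**(D2)** [EW1, Lemma 7.4]. Consider a composite of morphisms $1\otimes v_{st}\otimes1$ from a reduced word to itself. It is the identity plus morphisms factoring through shorter words.

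**(D3)** [El, §§5–6], [EW1, §5], [EW3]. The Jones–Wenzl morphism $J_{\mathbf s}\in\operatorname{End}^0(B_{\mathbf s})$ is built from one-colour generators. It is the identity plus morphisms factoring through shorter words, and it is killed by pitchforks on either side. We have
$$v_{st}=J_{\mathbf t}v_{st}J_{\mathbf s},\qquad v_{st}\eta_m=J_{\mathbf t}\eta_1 .$$
Every $v_{st}\eta_i$ can be written using one-colour generators. Rotating $v_{st}$ by one strand gives $v_{ts}$.

## 3. The monoidal structure

### 3.1. A dg category with an associative product

Enlarge $\mathcal C$ by allowing countable formal direct sums, with column-finite matrices as morphisms. Then $N\otimes F$ makes sense for a countably generated free bigraded $\Bbbk$-module $N$. Operators on different tensor factors supercommute.

Define a dg category $\mathcal M$, with an extra internal grading, as follows. An object is an object $M$ of the enlarged category with an action of $\Lambda\otimes R^\vee$ and an endomorphism $D$ of bidegree $(1,0)$, such that
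$$[D,\theta_i]=\lambda_i,\qquad[D,y_i]=0,\qquad D^2=\sum\rho_iy_i.\tag{7}$$
Morphisms are the *linear* maps, meaning those that supercommute with all $\theta_i$ and $y_i$. The differential is $[D,-]$. This category has finite sums, shifts and cones.

Let $M*N$ be $M\star N$, with $\theta_i$ acting on $M$, with $y_i$ acting on $N$, and with
$$D=D_M+D_N-\sum y_i^M\theta_i^N.$$
Write $\sigma_i=\rho_i\star1=1\star\lambda_i$. Then
$$D^2=\sum\sigma_iy_i^M+\sum\rho_iy_i^N-\sum y_i^M\sigma_i=\sum\rho_iy_i^N,$$
and the other two conditions in (7) are clear.

For linear $f$ and $g$, the map $f\star g$ supercommutes with the twisting term. So $*$ is a dg bifunctor. It is associative, with the associator of $\star$, because both bracketings of a triple product carry the operator
$$D_M+D_N+D_P-\sum y_i^M\theta_i^N-\sum y_i^N\theta_i^P.$$

Let $\Xi$ be the exterior algebra on generators $\xi_i$ of bidegree $(-1,-2)$. Letting $\theta_i$ act as $\partial/\partial\xi_i$ makes it a free $\Lambda$-module of rank one. For $F\in\mathsf{FM}$ put
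$$E(F)=\Xi\otimes F\otimes R^\vee,\qquad D=\sum\xi_i\lambda_i+\delta_F .$$
By freeness, the linear maps $E(F)\to E(G)$ are exactly the elements of $\Lambda\otimes\operatorname{Hom}_{\mathcal C}(F,G)\otimes R^\vee$. On them, $[\sum\xi_i\lambda_i,-]=\kappa$. Hence the operators on $\Xi\otimes F\otimes R^\vee$ satisfying (7) correspond exactly to the solutions of (1).

Thus $E$ identifies morphism complexes and embeds $\mathsf{FM}$ as a full triangulated subcategory of $H^0_0\mathcal M$. Replacing the last factor $R^\vee$ by $\Bbbk$ embeds $\mathsf{LM}$ in the same way.

### 3.2. Closure under the product

Let $F\in\mathsf{FM}$, and let $G$ be in $\mathsf{FM}$ or $\mathsf{LM}$. Put $Z=R^\vee$ or $Z=\Bbbk$ accordingly. Then
$$M:=E(F)*E(G)=\Xi\otimes K\otimes(F\star G)\otimes Z,\qquad K=\Bbbk[y]\otimes\textstyle\bigwedge(\zeta_1,\dots,\zeta_r).$$
Here the $y_i$ are the polynomial variables of $E(F)$, and the $\zeta_i$ are the exterior variables of $E(G)$. With $\partial_i=\partial/\partial\zeta_i$, we have
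$$D=\sum\xi_i\lambda_i+d_K+\varepsilon,\qquad d_K=-\sum y_i\partial_i,\qquad\varepsilon=\delta_F+\delta_G+\sum\zeta_i\sigma_i.$$
In $\delta_G$, the variable $\theta_i$ acts as $\partial_i$.

**Proposition 3.1.** *The object $M$ is homotopy equivalent to $E(F\star G,\delta)$ for some differential $\delta$.*

*Proof.* The complex $(K,d_K)$ is the Koszul resolution of $\Bbbk$. Choose over $\mathbb Z$ a splitting $K=\Bbbk\oplus K'\oplus K''$, homogeneous in $y$-degree and in $\zeta$-degree, such that $d_K:K'\to K''$ is an isomorphism. Let $h$ be its inverse, extended by zero. Note that $K'$ lies in positive $\zeta$-degree and $K''$ in positive $y$-degree.

Write $M=M_0\oplus M'\oplus M''$ correspondingly. Let $i_0,p_0$ be the inclusion of and projection onto $M_0$.

The component $\phi:M'\to M''$ of $D$ is linear, and $h\phi=1+h\varepsilon$ on $M'$. We show that it is invertible. Grade $M$ by the weight
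$$(\text{position in }F)+(\xi\text{-degree})+2\,(y\text{-degree in }K).$$
A term of $\delta_F$ of $\theta$-degree $a$ and $y$-degree $b$ raises position by $1+a-2b$. So $\delta_F$ raises weight by one. The other terms of $\varepsilon$ preserve weight, and $h$ lowers it by two. Weights are bounded below, so $\sum_{n\ge0}(-h\varepsilon)^n$ is a column-finite matrix. It inverts $h\phi$.

Let $H$ be $\phi^{-1}$ extended by zero. Then $H^2=0$ and $HDH=H$. Since $H$ is linear, it commutes with $D^2$. Therefore $P=1-DH-HD$ is closed and linear, and $PH=HP=0$. It follows that $P^2=P$.

Put $i'=Pi_0$ and $p'=p_0P$. Since $Hi_0=0=p_0H$, we have $p'i'=1$. The projections onto $M'$ and $M''$ are $H\phi$ and $\phi H$, so $i'p'=P$, which is homotopic to the identity.

The operator $p'Di'$ on $M_0=\Xi\otimes(F\star G)\otimes Z$ satisfies (7). With this operator, $i'$ and $p'$ are inverse homotopy equivalences. ∎

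Transporting $*$ along these equivalences gives a product on $\mathsf{FM}$ and an action on $\mathsf{LM}$. Both are triangulated in each variable, and their associators satisfy the pentagon axiom.

### 3.3. Proof of Theorem A

*Suppose $G$ is convolutive.* The parts of (1) of $\theta$-degree one and two say that the $\mu_i=\mu_i^G$ commute with $\delta_G^\rhd$ and with each other. Define $p:M\to M_0$ by the substitution $y_i\mapsto\mu_i$, $\zeta_i\mapsto0$ in $K$. We have
$$D=\sum\xi_i\lambda_i+\delta_F+\delta_G^\rhd+\sum(\mu_i-y_i)\partial_i+\sum\zeta_i\sigma_i,$$
and $p$ kills the last two sums. So $p$ intertwines $D$ with the operator given by (2).

Since $pH=0$, we have $pi'=1$. Thus the differential produced by Proposition 3.1 is exactly (2), and $p$ is homotopic to $p'$. For every morphism $f$ in the first variable,
$$p\circ(f*1)=(f\mathbin{\hat\star}1)\circ p.\tag{8}$$

*Suppose instead that $F$ is convolutive.* Put $D^\lhd=\sum\xi_i\lambda_i+\delta_F^\lhd$ and $\nu_i=\nu_i^F$. The parts of (1) of $y$-degree one and two give, on $M$,
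$$[D^\lhd,\nu_i]=\sigma_i,\qquad[\nu_i,\nu_j]=0,\qquad\nu_i^2=0.$$
Define $\iota=\prod_i(1+\zeta_i\nu_i)\circ i_0:M_0\to M$. These relations yield
$$\partial_i\iota=\nu_i\iota=\iota\nu_i,\qquad\Big(D^\lhd+\sum\zeta_i\sigma_i\Big)\iota=\iota D^\lhd .$$
The first formula shows that for every $g$ in the second variable,
$$(1*g)\circ\iota=\iota\circ(1\mathbin{\hat\star}g).\tag{9}$$
Since $D=D^\lhd+\sum\zeta_i\sigma_i+\sum y_i(\nu_i-\partial_i)+\delta_G$, we get $D\iota=\iota(D^\lhd+1\mathbin{\hat\star}\delta_G)$. Also $H\iota=0$, so $p'\iota=1$. Thus $\iota$ is closed and homotopic to $i'$.

*Comparison on convolutive objects.* If all objects are convolutive, then $p\iota=1$. Equations (8) and (9) give
$$p\,(f*g)\,\iota=(f\mathbin{\hat\star}1)\,p\iota\,(1\mathbin{\hat\star}g)=f\mathbin{\hat\star}g .$$
So our product agrees with $\hat\star$ on objects and morphisms.

For a third convolutive object $G'$, formula (2) gives $\mu_i^{G\hat\star G'}=\mu_i^G\mathbin{\hat\star}1_{G'}$. Hence
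$$p_{F\hat\star G,G'}\circ(p_{F,G}*1)=p_{F,G\hat\star G'}\circ(1*p_{G,G'}).$$
Indeed, both sides kill the two sets of inner exterior variables, and send the two sets of inner polynomial variables to $\mu_i^G\mathbin{\hat\star}1$ and $\mu_i^{G'}$. So our associator is the associator of the underlying sequences, which is the one used in [AMRW1, §7.2].

*The unit.* For $\mathbf 1$ we have $\mu_i=y_i$, $\nu_i=\theta_i$ and $\delta^\rhd=\delta^\lhd=0$. For arbitrary $F$ and $G$, equations (8) and (9) therefore give natural isomorphisms
$$p:E(F)*E(\mathbf 1)\to E(F),\qquad\iota:E(G)\to E(\mathbf 1)*E(G)$$
in the homotopy category. Here $\iota$ is the substitution $\omega(\zeta)\mapsto\omega(\zeta+\zeta')$, where in the target $\zeta$ belongs to $E(\mathbf 1)$ and $\zeta'$ to $E(G)$. The map $p$ sets $\zeta=0$ and identifies the two sets of polynomial variables. Hence $(p*1)(1*\iota)=1$, which is the triangle axiom.

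The resulting unitors are the identity on underlying sequences, as in [AMRW1, §7.1]. ∎

From now on $\hat\star$ denotes the extended product.

## 4. Tilting objects generate

**Lemma 4.1.** *Let $F,G\in\mathsf{FM}$.*

1. *If $\mathbb H(\bar F,\bar G)^1=0$, then $\mathbb H(F,G)^0\to\mathbb H(\bar F,\bar G)^0$ is surjective.*
2. *Suppose $\mathbb H(\bar F,\bar G)$ lies in cohomological degree $0$ and has a homogeneous $\Bbbk$-basis. Then homogeneous lifts of this basis form an $R^\vee$-basis of $\mathbb H(F,G)$.*

*In particular, $\bar F=0$ implies $F=0$.*

*Proof* (compare [AMRW1, §5.2]). Let $C$ and $\bar C$ be the two morphism complexes. Each $\bar C^i$ lies in finitely many internal degrees. So the filtration by the subcomplexes $C\mathfrak m^n$ is finite in each bidegree. Its quotients are $\bar C\otimes\operatorname{Sym}^nV$.

In case 1 this gives $H^1(C\mathfrak m)=0$, which proves the claim. In case 2, cocycles lifting the basis define a map $H(\bar C)\otimes R^\vee\to C$. It is a quasi-isomorphism on associated graded complexes, hence a quasi-isomorphism. ∎

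Let $\mathcal F_\Delta$ and $\mathcal F_\nabla$ be the closures under extensions in $\mathsf{LM}$ of the objects $\bar\Delta_w\langle n\rangle$ and $\bar\nabla_w\langle n\rangle$ respectively. By (5), Lemma 4.1(2) applies whenever $\bar F\in\mathcal F_\Delta$ and $\bar G\in\mathcal F_\nabla$.

The next computation follows [AMRW1, §10.5]. In $\mathsf{RE}$, the object $\bar T_s\star B_s$ is the complex $B_s(-1)\to B_sB_s\to B_s(1)$ with maps $\eta_s\otimes1$ and $\epsilon_s\otimes1$. By (6), the maps $\mathrm{mer}$ and $\mathrm{spl}$ contract it. The triangles $B_\varnothing\langle-1\rangle\to\Delta_s\to B_s\to$ and $B_s\to\nabla_s\to B_\varnothing\langle1\rangle\to$ then give
$$\bar T_s\star\Delta_s\cong\bar T_s\langle-1\rangle,\qquad\bar T_s\star\nabla_s\cong\bar T_s\langle1\rangle.\tag{10}$$

Combining (3), (F1), (F2) and (10), we obtain the following, with the upper sign exactly when $sw>w$.

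* $T_s\mathbin{\hat\star}\bar\Delta_w$ is an extension with factors $\bar\Delta_{sw}$ and $\bar\Delta_w\langle\pm1\rangle$.
* $T_s\mathbin{\hat\star}\bar\nabla_w$ is an extension with factors $\bar\nabla_{sw}$ and $\bar\nabla_w\langle\mp1\rangle$.

So $T_s\mathbin{\hat\star}-$ preserves $\mathcal F_\Delta$ and $\mathcal F_\nabla$, and $\bar T_{\mathbf a}$ lies in both. In the resulting filtrations of $\bar T_{\mathbf a}$, the multiplicities of $\bar\Delta_w\langle n\rangle$ and of $\bar\nabla_w\langle-n\rangle$ both equal the coefficient of $q^n$ in $h_{\mathbf a,w}$.

Say that a morphism of bidegree $(0,-n)$ has *degree* $n$. Lemma 4.1 now gives the following.

**Proposition 4.2.** *The module $\mathbb H(T_{\mathbf a},T_{\mathbf b})$ lies in cohomological degree $0$. It is free over $R^\vee$ of graded rank $\sum_wh_{\mathbf a,w}h_{\mathbf b,w}$, and its reduction modulo $\mathfrak m$ is $\mathbb H(\bar T_{\mathbf a},\bar T_{\mathbf b})$. For reduced $\mathbf a$, the same statements hold for $\mathbb H(\widetilde\Delta_{\mathbf a},T_{\mathbf b})$, with graded rank $h_{\mathbf b,\pi(\mathbf a)}$.*

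**Proposition 4.3.** *The inclusion of $\mathrm{Tilt}$ extends to a monoidal triangulated equivalence $K^{\rm b}\mathrm{Tilt}\to\mathsf{FM}$. Likewise $K^{\rm b}\overline{\mathrm{Tilt}}\simeq\mathsf{LM}$, where $\overline{\mathrm{Tilt}}$ consists of the finite sums of objects $\bar T_{\mathbf a}\langle n\rangle$.*

*Proof.* Keep only the morphisms of internal degree $0$ in $\mathcal M$. Let $\mathcal P$ be the full dg subcategory of objects homotopy equivalent to objects of $E(\mathrm{Tilt})$. It is closed under $*$. Consider the dg functors
$$H^0\mathcal P\longleftarrow\tau_{\le0}\mathcal P\longrightarrow\mathcal M .$$
They strictly preserve $*$ and its associator. By Proposition 4.2, they induce quasi-isomorphisms on morphism complexes.

Pass to one-sided twisted complexes [BK]. The products extend by the total complex formula, compatibly with these functors and with totalization in $\mathcal M$. The left arrow becomes a quasi-equivalence. We obtain a fully faithful triangulated functor $K^{\rm b}\mathrm{Tilt}\to\mathsf{FM}$ that respects products and associators. It preserves the unit, so it is monoidal. The same construction gives a fully faithful functor $K^{\rm b}\overline{\mathrm{Tilt}}\to\mathsf{LM}$.

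The image of the latter is stable under $T_s\mathbin{\hat\star}-$, hence under $\widetilde\Delta_s\mathbin{\hat\star}-$ by (F1). So it contains $\bar\Delta_{\mathbf a}\langle n\rangle$ for all words $\mathbf a$. Since $B_s$ is the cone of $B_\varnothing\langle-1\rangle\to\Delta_s$, it contains all $\bar B_{\mathbf a}\langle n\rangle$. It is therefore all of $\mathsf{LM}$.

Now let $F\in\mathsf{FM}$, and represent $\bar F$ by a complex $\bar T^a\to\dots\to\bar T^b$ with $T^i\in\mathrm{Tilt}$. We show that $F$ is in the image by induction on the number of terms. If there are none, then $F=0$ by Lemma 4.1.

Otherwise $\mathbb H(\bar T^b[-b],\bar F)^1=0$, because the complex has no term in position $b+1$. So the inclusion $\bar T^b[-b]\to\bar F$ lifts to a morphism $T^b[-b]\to F$. The cone of this lift reduces to a shorter complex. It is in the image by induction, and hence so is $F$. ∎

It remains to identify $\mathrm{Tilt}$.

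## 5. One-colour relations and localization

We work with three strict monoidal graded categories whose objects are indexed by words. We write $\otimes$ for their products.

* $\mathcal T$ has objects $T_{\mathbf a}$ and morphism spaces $\mathbb H(T_{\mathbf a},T_{\mathbf b})$.
* $\mathcal D=\mathscr D_{\rm BS}(\mathfrak h^*,W)$.
* $\mathcal U=\mathscr D_{\rm BS}(\mathfrak h^*,W_\infty)$, where $W_\infty$ is the Coxeter group on $S$ with all $m_{st}=\infty$.

Thus $\mathcal U$ is presented by the one-colour generators and relations, and there is an obvious functor $\mathcal U\to\mathcal D$.

**Lemma 5.1.** *There is a graded monoidal functor $\mathcal U\to\mathcal T$ that is the identity on $R^\vee$, sends $B_s$ to $T_s$, and sends the dots to the morphisms in (F1).*

*Proof.* Apply $T_s\mathbin{\hat\star}-$ to the triangles in (F1). By (10) and Lemma 4.1(2), both connecting morphisms vanish. So there are morphisms $\mathrm{mer}$ and $\mathrm{spl}$ of degree $-1$ with
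$$\mathrm{mer}\circ(1\otimes\eta_s)=1,\qquad(1\otimes\epsilon_s)\circ\mathrm{spl}=1.$$

For $a,b\ge1$, the graded rank of $\mathbb H(T_s^{\otimes a},T_s^{\otimes b})$ is $(q+q^{-1})^{a+b-2}(1+q^2)$. Its lowest degree is $2-a-b$, and there it is free of rank one over $\Bbbk$. Put $\mathrm{ev}(f)=\epsilon_s^{\otimes b}f\eta_s^{\otimes a}$. Since $\Bbbk$ is a domain and $\alpha_s^\vee\ne0$, at most one morphism of this lowest degree has $\mathrm{ev}(f)=\alpha_s^\vee$.

This first shows that $\mathrm{mer}\circ(\eta_s\otimes1)=1=(\epsilon_s\otimes1)\circ\mathrm{spl}$. It then proves associativity, coassociativity and the Frobenius relations: each side has lowest degree, and its evaluation is $\alpha_s^\vee$ by the unit relations.

The needle $\mathrm{mer}\circ\mathrm{spl}$ has degree $-2$, so it vanishes. The barbell relation, and the nil-Hecke relation for linear polynomials, are (4). The general nil-Hecke relation follows by the twisted Leibniz rule. ∎

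Let $Q=\operatorname{Frac}R^\vee$, and let $\mathcal A$ be one of $\mathcal U,\mathcal D,\mathcal T$. Define $\mathcal A_Q$ by forgetting the grading, tensoring morphism spaces on the right with $Q$, and adjoining sums and summands. The functor $\mathcal A\to\mathcal A_Q$ is faithful.

The category $\mathcal A_Q$ is monoidal. Indeed, a nonzero polynomial $c$ divides $c\,s(c)$, which slides through an $s$-strand. So a nonzero polynomial placed in any region becomes invertible.

Let $r_s$ be the image of the idempotent $e_s=1-\eta_s(\alpha_s^\vee)^{-1}\epsilon_s$. Then $B_s=\mathbf 1\oplus r_s$, and
$$c\otimes1_{r_s}=1_{r_s}\otimes s(c)\qquad(c\in Q).\tag{11}$$
Taking tensor products defines $e_{\mathbf a}$ and $r_{\mathbf a}$. It also gives $B_{\mathbf a}=\bigoplus r_{\mathbf a'}$, where $\mathbf a'$ runs over the $2^{\ell(\mathbf a)}$ subwords of $\mathbf a$. All this is defined in $\mathcal U_Q$, and so applies equally to the $T_{\mathbf a}$.

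By (D1) and Proposition 4.2, the rank of the morphism space between two words counts the pairs of subwords with equal product. Induction on $\ell(\mathbf a)+\ell(\mathbf b)$ gives
$$\dim_Q\operatorname{Hom}(r_{\mathbf a},r_{\mathbf b})=\begin{cases}1&\pi(\mathbf a)=\pi(\mathbf b),\\0&\text{otherwise.}\end{cases}\tag{12}$$
For $\mathcal U$, the products are taken in $W_\infty$.

The idempotent $e_s$ slides around the cup $\mathrm{spl}\circ\eta_s$ and the cap $\epsilon_s\circ\mathrm{mer}$. So their restrictions $\cup_s:\mathbf 1\to r_sr_s$ and $\cap_s:r_sr_s\to\mathbf 1$ satisfy the zigzag identities. The needle and barbell relations give $\cap_s\cup_s=0-1=-1$. Thus $-\cup_s\cap_s$ is a nonzero idempotent, and (12) gives
$$\cup_s=-\cap_s^{-1}.\tag{13}$$

Let $f$ be a morphism between reduced words $\mathbf a,\mathbf b$ for the same element. Put $f^{\rm top}=e_{\mathbf b}fe_{\mathbf a}$. By (12), $f^{\rm top}=fe_{\mathbf a}$. This operation respects composition and kills morphisms that factor through shorter words.

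In $\mathcal D_Q$ put $\beta_{st}=v_{st}^{\rm top}$. By (D2), every composite of morphisms $1\otimes\beta_{st}\otimes1$ from a reduced word to itself is the identity. In particular, $\beta_{st}$ is invertible. Words with equal product are related by braid moves and by inserting or deleting $(s,s)$. So by (12), every nonzero morphism $r_{\mathbf a}\to r_{\mathbf b}$ in $\mathcal D_Q$ or $\mathcal U_Q$ is an isomorphism.

**Lemma 5.2.** *Let $\Psi$ be a graded $\Bbbk$-linear monoidal functor from $\mathcal U$ or $\mathcal D$ to $\mathcal D$ or $\mathcal T$, commuting with the functors from $\mathcal U$. Then $\Psi$ is faithful. It is bijective on each morphism space whose graded ranks in the source and target agree.*

*Proof.* After localization, a nonzero morphism has a nonzero matrix entry $r_{\mathbf a}\to r_{\mathbf b}$, which is an isomorphism. Its image is an isomorphism between nonzero objects. So $\Psi$ is faithful.

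The same argument applies after tensoring both categories with any residue field of $\Bbbk$. Indeed, the morphism spaces stay free of the same ranks, and $\alpha_s^\vee$ stays nonzero by Demazure surjectivity.

If the graded ranks agree, then in each degree $\Psi$ is a map between free $\Bbbk$-modules of the same finite rank. Its determinant lies in no maximal ideal, so it is a unit. ∎

We therefore regard $\mathcal U$ as a subcategory of both $\mathcal D$ and $\mathcal T$.

## 6. The $2m$-valent vertex over $\Bbbk$

### 6.1. Detecting top components

Let $\mathbf a$ be a reduced word for $w$. By Proposition 4.2, the functor $\mathbb H(\widetilde\Delta_{\mathbf a},-)$ kills $T_{\mathbf b}$ for every shorter word $\mathbf b$. It sends $T_{\mathbf a}$ to a free module of rank one. So a degree-zero endomorphism $f$ of $T_{\mathbf a}$ acts on this module by a scalar $\tau(f)\in\Bbbk$.

After localization, $1-e_{\mathbf a}$ is a sum of morphisms factoring through shorter words. Together with (12), this gives
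$$f^{\rm top}=\tau(f)\,e_{\mathbf a}.\tag{14}$$
The next lemma lets us read $\tau(f)$ off from the all-dots morphism modulo $\mathfrak m$.

**Lemma 6.1.**

1. *The morphism $\bar\eta_{\mathbf a}$ belongs to a $\Bbbk$-basis of $\mathbb H(\bar{\mathbf 1},\bar T_{\mathbf a})$.*
2. *For $f$ as above, $\bar f\bar\eta_{\mathbf a}=\tau(f)\,\bar\eta_{\mathbf a}$.*
3. *If $\mathbf b$ is another reduced word for $w$, there are degree-zero morphisms $f:T_{\mathbf a}\to T_{\mathbf b}$ and $g:T_{\mathbf b}\to T_{\mathbf a}$ with $\tau(gf)=1$.*

*Proof.* We use induction on length, the empty word being trivial. Write $\mathbf a=s\mathbf a'$. We omit the twists $\langle n\rangle$.

(1) We have $\bar\eta_{\mathbf a}=(1_{T_s}\mathbin{\hat\star}\bar\eta_{\mathbf a'})\circ\bar\eta_s$. By (F1), induction and the octahedral axiom, the cone $C$ of $\bar\eta_{\mathbf a}$ lies in $\mathcal F_\nabla$. So (5) gives an exact sequence
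$$0\to\Bbbk\xrightarrow{\bar\eta_{\mathbf a}}\mathbb H(\bar{\mathbf 1},\bar T_{\mathbf a})\to\mathbb H(\bar{\mathbf 1},C)\to0,$$
whose last term is free.

(2) The morphism $\bar f$ acts by $\tau(f)$ on $\mathbb H(\bar\Delta_{\mathbf a},\bar T_{\mathbf a})$. It therefore suffices to show that $\bar\eta_{\mathbf a}$ factors through $\bar\Delta_{\mathbf a}$.

By induction, $\bar\eta_{\mathbf a'}$ factors through $\bar\Delta_{\mathbf a'}$. By the interchange law, $\bar\eta_{\mathbf a}=\eta_s\mathbin{\hat\star}\bar\eta_{\mathbf a'}$ then factors through the morphism $\eta_s\mathbin{\hat\star}1_{\bar\Delta_{\mathbf a'}}=\bar\eta_s\star1_{\Delta_{\mathbf a'}}$. By (F1), this morphism factors through $\bar\Delta_s\star\Delta_{\mathbf a'}=\bar\Delta_{\mathbf a}$.

(3) Define $j_{\mathbf a}:\bar\Delta_w\to\bar T_{\mathbf a}$ inductively as the composite
$$\bar\Delta_s\star\Delta_{\mathbf a'}\to\bar T_s\star\Delta_{\mathbf a'}=T_s\mathbin{\hat\star}\bar\Delta_{\mathbf a'}\xrightarrow{1\hat\star j_{\mathbf a'}}\bar T_{\mathbf a}.$$
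Its cone lies in $\mathcal F_\Delta$. By (5), every morphism from $\bar\Delta_w$ to an object of $\mathcal F_\nabla$ extends along $j_{\mathbf a}$. Taking the object $\bar\nabla_w$ shows that $j_{\mathbf a}\ne0$.

We also obtain $\bar f$ and $\bar g$ with $\bar fj_{\mathbf a}=j_{\mathbf b}$ and $\bar gj_{\mathbf b}=j_{\mathbf a}$. Lift them using Proposition 4.2. Then $\tau(gf)j_{\mathbf a}=j_{\mathbf a}$, so $\tau(gf)=1$. ∎

### 6.2. Construction

Fix $s\neq t$ with $m=m_{st}<\infty$. By (D3), the morphisms $J_{\mathbf s}$, $J_{\mathbf t}$ and $v_{st}\eta_i$ lie in $\mathcal U$, so they make sense in $\mathcal T$. For $i\in\{1,m\}$ we have $\mathbf s\setminus i=\mathbf t\setminus(m+1-i)$.

**Lemma 6.2.** *Let $i\in\{1,m\}$, and let $u:T_{\mathbf s\setminus i}\to T_{\mathbf t}$ have degree $1$. Then $J_{\mathbf t}u\in\Bbbk\cdot J_{\mathbf t}\eta_{m+1-i}$.*

*Proof.* The two words are alternating, of lengths $m-1$ and $m$. So the rank formula gives the same answer for $W_\infty$ as for $W$. By Lemma 5.2, $u$ lies in $\mathcal U$. Expand it in the double leaves basis of $\mathcal U$.

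Consider a subexpression of an alternating word in $W_\infty$, with the usual labels U0, U1, D0, D1 of [EW1]. A run of D's can begin only immediately after a U0, and it cannot continue past a D0. So the degree $\#\mathrm{U0}-\#\mathrm{D0}$ of its light leaf is nonnegative.

If a D occurs, the first one is preceded by U1, U0. The light leaf then factors through a pitchfork. If no D occurs, the light leaf is a product of dots.

Now take a double leaf through $z\in W_\infty$ that is not killed by $J_{\mathbf t}$. Its upper half is a product of $m-\ell(z)\ge1$ dots, and its lower half has nonnegative degree. It can contribute in degree $1$ only if $\ell(z)=m-1$. In that case the lower half is the identity and the upper half is $\eta_{m+1-i}$. ∎

**Proposition 6.3.** *There is a degree-zero morphism $\hat v_{st}:T_{\mathbf s}\to T_{\mathbf t}$ in $\mathcal T$ such that $\hat v_{st}\eta_i=v_{st}\eta_i$ for $1\le i\le m$.*

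*Proof.* Take $f,g$ from Lemma 6.1(3) for the words $\mathbf s,\mathbf t$, and put $v'=J_{\mathbf t}fJ_{\mathbf s}$. The $J$'s are identities modulo shorter words. Hence $\tau(gv')=1$ and $\tau(J_{\mathbf t})=1$. In particular, Lemma 6.1(2) gives
$$\bar J_{\mathbf t}\bar\eta_{\mathbf t}=\bar\eta_{\mathbf t}.\tag{15}$$

By Lemma 6.2, $v'\eta_m=c\,J_{\mathbf t}\eta_1$ for some $c\in\Bbbk$. Adding the remaining dots gives $v'\eta_{\mathbf s}=c\,J_{\mathbf t}\eta_{\mathbf t}$. Therefore
$$\bar\eta_{\mathbf s}=\bar g\,\bar v'\,\bar\eta_{\mathbf s}=c\,\bar g\,\bar\eta_{\mathbf t}.$$
By Lemma 6.1(1), $c$ is a unit. Set $\hat v_{st}=c^{-1}v'$ and $u_i=\hat v_{st}\eta_i-v_{st}\eta_i$. Then $u_m=0$.

By (D3) and Lemma 6.2, $u_1=c'J_{\mathbf t}\eta_m$ for some $c'\in\Bbbk$. Putting dots on all the inputs of $u_1$ gives the same result as doing so for $u_m$. So $c'J_{\mathbf t}\eta_{\mathbf t}=0$, and $c'=0$ by (15).

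Finally, let $1<i<m$ and suppose $u_{i-1}=0$. The source of $u_i$ has two adjacent strands of the same colour, coming from positions $i-1$ and $i+1$. A dot on the first of them kills $u_i$, because $u_{i-1}=0$. The map $\mathrm{spl}$ into the pair also kills $u_i$, because pitchforks kill $\hat v_{st}$ and $v_{st}$. By (6), $u_i=0$. ∎

Put $\hat\beta_{st}=\hat v_{st}^{\rm top}$. We can write $1-e_{\mathbf s}=\sum\eta_ig_i$ with the $g_i$ in $\mathcal U_Q$. Proposition 6.3 then gives
$$v_{st}=\beta_{st}+n_{st},\qquad\hat v_{st}=\hat\beta_{st}+n_{st},\tag{16}$$
with the **same** morphism $n_{st}=\sum(v_{st}\eta_i)g_i$ of $\mathcal U_Q$.

Let $u$ be the last letter of $\mathbf t$, so that $s\mathbf t=\mathbf su$. The rotation of a morphism $f$ from $\mathbf s$ to $\mathbf t$ is
$$\mathrm{rot}(f)=(1_{\mathbf s}\otimes\mathrm{cap}_u)(1_s\otimes f\otimes1_u)(\mathrm{cup}_s\otimes1_{\mathbf t}).\tag{17}$$
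Since the idempotents slide around cups and caps, rotation commutes with taking top components. On top components it may be computed using $\cup$ and $\cap$.

**Proposition 6.4.**

1. *Every composite of morphisms $1\otimes\hat\beta_{st}\otimes1$ from a reduced word to itself is the identity.*
2. *We have $\mathrm{rot}(\hat\beta_{st})=\hat\beta_{ts}$.*

*Proof.* (1) By (15), $\hat v_{st}\eta_{\mathbf s}=J_{\mathbf t}\eta_{\mathbf t}\equiv\eta_{\mathbf t}$ modulo $\mathfrak m$. The tensor product of morphisms with source $\mathbf 1$ is $R^\vee$-multilinear. So each $1\otimes\hat v_{st}\otimes1$ takes the all-dots morphism to the all-dots morphism, modulo $\mathfrak m$.

A closed composite $f$ of such morphisms, based at a reduced word $\mathbf a$, thus satisfies $\bar f\bar\eta_{\mathbf a}=\bar\eta_{\mathbf a}$. By Lemma 6.1, $\tau(f)=1$. Now apply (14).

(2) In $\mathcal D$ we have $\mathrm{rot}(v_{st})=v_{ts}$, so $\mathrm{rot}(n_{st})=n_{ts}$. By (16), the degree-zero morphism $g=\mathrm{rot}(\hat v_{st})-\hat v_{ts}$ of $\mathcal T$ equals its own top component. Hence $g\eta_{\mathbf t}=0$.

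Lemma 6.1 now gives $\tau(\hat v_{st}g)=0$, so $\hat\beta_{st}g=0$ by (14). Since $\hat\beta_{st}$ is invertible by part 1, we get $g=0$. ∎

## 7. Proof of Theorem B and Corollary C

A *path* between words is a sequence of moves. Each move inserts $(s,s)$, deletes $(s,s)$, or replaces a consecutive subword $\mathbf s$ by $\mathbf t$.

A path $\gamma$ from $\mathbf a$ to $\mathbf b$ defines an isomorphism $\gamma_{\mathcal D}:r_{\mathbf a}\to r_{\mathbf b}$ in $\mathcal D_Q$, using $\cup,\cap,\beta$. It also defines an isomorphism $\gamma_{\mathcal T}$ in $\mathcal T_Q$, using $\cup,\cap,\hat\beta$. The next lemma is a form of the coherence theorem of [EW2]. We include a proof.

**Lemma 7.1.** *If two paths $\gamma,\gamma'$ have the same endpoints, there is one sign $\sigma$ such that $\gamma'_{\mathcal D}=\sigma\gamma_{\mathcal D}$ and $\gamma'_{\mathcal T}=\sigma\gamma_{\mathcal T}$.*

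*Proof.* Identify two paths when the conclusion holds for them. This relation respects composition and tensor product. By (13), (D2), (D3) and Proposition 6.4, the following hold in the quotient.

* Insertion and deletion are mutually inverse and satisfy the zigzag identities. Consequently, the two deletions $(s,s,s)\to(s)$ agree.
* Any two sequences of braid moves between the same reduced words agree.
* The rotation (17) of the move $\mathbf s\to\mathbf t$ is the move $\mathbf t\to\mathbf s$.

By the second property, we may identify all reduced words for $w$ with a single object $[w]$. Define $N_{w,s}:[w]s\to[ws]$ as follows. If $ws>w$, it is the identification just made. If $ws<w$, write $[w]=[ws]s$ and delete the final $(s,s)$. Iterating from left to right defines $N_{w,\mathbf a}:[w]\mathbf a\to[w\pi(\mathbf a)]$.

We claim that for every $w$ and every basic move $g:\mathbf a\to\mathbf b$,
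$$N_{w,\mathbf b}\circ(1\otimes g)=N_{w,\mathbf a}.\tag{18}$$
For the deletion $(s,s)\to\varnothing$, this is the definition when $ws>w$. When $ws<w$, it is the equality of the two deletions on $(s,s,s)$. It follows for insertions by taking inverses.

The two braid moves for the pair $\{s,t\}$ are mutually inverse, so (18) holds for one exactly when it holds for the other. Call this statement $P(w)$. It holds when $w$ is minimal in $w\langle s,t\rangle$, since then all the words involved are reduced.

By (17) and the cases already proved, $P(ws)$ implies $P(w)$. Symmetrically, $P(wt)$ implies $P(w)$. So $P$ holds on the whole coset, which proves (18).

By (18), every path from $\mathbf a$ to $\mathbf b$ equals $N_{1,\mathbf b}^{-1}N_{1,\mathbf a}$ in the quotient. ∎

**Proposition 7.2.** *The functor $\mathcal U\to\mathcal T$ extends to a graded monoidal equivalence $\Phi:\mathcal D\to\mathcal T$ with $\Phi(v_{st})=\hat v_{st}$.*

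*Proof.* By (12), every nonzero morphism $r_{\mathbf a}\to r_{\mathbf b}$ in $\mathcal D_Q$ has the form $\gamma_{\mathcal D}\cdot c$, for a path $\gamma$ and some $c\in Q$. Set
$$\Phi(\gamma_{\mathcal D}\cdot c)=\gamma_{\mathcal T}\cdot c .$$
This is well defined by Lemma 7.1. It respects composition, and it respects tensor products by (11).

Extend $\Phi$ to morphisms between the $B_{\mathbf a}$ entry by entry, using the decompositions of $B_{\mathbf a}$ and $T_{\mathbf a}$ as $\bigoplus r_{\mathbf a'}$. These decompositions come from $\mathcal U_Q$ and are compatible with tensor products. We obtain a monoidal functor $\mathcal D_Q\to\mathcal T_Q$.

By (12) for $W_\infty$, the matrix entries of morphisms in $\mathcal U_Q$ are multiples of paths without braid moves. So $\Phi$ is the identity on $\mathcal U_Q$. By (16),
$$\Phi(v_{st})=\hat\beta_{st}+n_{st}=\hat v_{st}.$$

Thus $\Phi$ sends every generator of $\mathcal D$ to a morphism of $\mathcal T\subset\mathcal T_Q$ of the same degree. It therefore restricts to a graded monoidal functor $\mathcal D\to\mathcal T$, which is bijective on objects. The graded ranks of all morphism spaces agree, by (D1) and Proposition 4.2. By Lemma 5.2, $\Phi$ is an equivalence. ∎

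*Proof of Theorem B.* Proposition 7.2 gives a monoidal equivalence $\mathscr D^\oplus_{\rm BS}(\mathfrak h^*,W)\simeq\mathrm{Tilt}$ with $B_{\mathbf a}(n)\mapsto T_{\mathbf a}\langle n\rangle$. Apply $K^{\rm b}$ and compose with Proposition 4.3.

In the source, $\Delta_s$ is the cone of $\epsilon_s$ shifted by $[-1]$, and $\nabla_s$ is the cone of $\eta_s$. By (F1), they are sent to $\widetilde\Delta_s$ and $\widetilde\nabla_s$. The statement for words follows by monoidality. ∎

*Proof of Corollary C.*

(1) Each $B_s$ is self-dual, and a bounded complex of dualizable objects is dualizable. Apply Theorem B.

(2) By Proposition 4.2, $\Phi$ induces an equivalence $\underline{\mathscr D}^\oplus_{\rm BS}(\mathfrak h^*,W)\simeq\overline{\mathrm{Tilt}}$. Apply Proposition 4.3 and the equivalence $\mathsf{LM}\simeq\mathsf{RE}$.

(3) The functor is fully faithful by [AMRW1, §6.7], and $\mathsf{LM}\simeq\mathsf{LM}_{\rm Kar}$ by [AMRW1, §4.9]. Lemma 4.1 and the final induction in Proposition 4.3 apply unchanged to an object of $\mathsf{FM}_{\rm Kar}$. So every such object lies in the triangulated subcategory generated by $\mathrm{Tilt}$. ∎
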